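# Anomalous Damping and Pinning of the Driven Smectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse smectic formed by a periodic medium sliding over quenched disorder. We keep two ingredients that its established theory leaves out: the KPZ nonlinearity and the coupling to the permeation mode. Both change the long-wavelength dynamics for $d\le3$, because static wakes of strain and density act on moving disturbances as a random shear flow. For the long-wavelength equations we obtain the mean response function exactly, in two cases at arbitrary pinning strength. A pulse that has travelled a distance $x$ has width $x^{3/4}$ in $d=2$ and $(x\ln x)^{1/2}$ in $d=3$. In $d=2$ we prove that, without periodic pinning, the thermal spectrum scales as $|\omega|^{-2/3}$ instead of $1/|\omega|$, so that thermal displacements have finite variance. Periodic pinning is therefore relevant at *every* temperature, with eigenvalue exactly one. The high-temperature fixed line on which the flows of Balents, Marchetti and Radzihovsky end is thus unstable. For the density coupling we establish this instability without expanding in the pinning strength. A separate calculation, valid at any velocity, shows that the transverse ac mobility is singular at zero frequency.

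## I. INTRODUCTION

A vortex lattice or Wigner crystal that slides rapidly over impurities tends to organize into parallel channels. Its periodicity across the channels couples to a part of the disorder that the motion does not average away [2]. Balents, Marchetti and Radzihovsky (BMR) [1] argued that the resulting state is generically a transverse smectic, whose slow variables are the layer displacement $\phi$ and the conserved density.

BMR analyzed a "toy" version of this state. They removed the density and discarded the KPZ term $\partial_x\phi\,\partial_y\phi$ as strongly irrelevant, leaving the treatment of the density as an open problem. Here we restore both couplings. The static roughness keeps its exponent, but the dynamical and finite-temperature conclusions change. We summarize the results first and defer the comparison with other work to Sec. VII.

### A. Response and correlation functions

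The medium moves along $x$, and $y$ is normal to the layers. Angular brackets denote thermal averages and square brackets disorder averages. The random force consists of a $\phi$-independent drag, of strength $\Delta_0$, and a periodic pinning force whose first harmonic has strength $\Delta_1$.

Three predictions of Ref. [1] concern us.

1. At $T>0$ the mean response function has the analytic convection–diffusion form of the pure system, with a finite renormalized friction.
2. In $d=2$ the thermal correlator grows as $C_T\simeq2\overline T\ln r$, where $\overline T$ is the renormalized dimensionless temperature.
3. In $d=2$ the eigenvalue of $\Delta_1$ is $1-\overline T$. Disorder heats the system until $\overline T>1$, and the flow ends on a stable line with $\Delta_1=0$.

### B. Analysis

The speed at which a disturbance travels along a channel depends on the local strain and density. Their static parts form long wakes behind the impurities, so neighboring channels carry the disturbance at persistently different speeds.

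In Sec. II we use power counting to reduce the smectic hydrodynamics to Eqs. (2.6)–(2.8), which retain this effect. That reduction is a scaling argument of the usual kind, not a theorem. For the reduced equations in $d=2$, with either coupling nonzero, we derive three results.

First, the longitudinal variance of the mean response after a travel time $\tau$ is
$$\sigma_\parallel^2(\tau)\simeq\tfrac83H\tau^{3/2}.\tag{1.1}$$
We give the amplitude $H$ and the full scaling function. The result holds for any pinning strength at $T=0$, and also at any $T$ when only the density coupling is present.

Second, on the BMR fixed line the local thermal spectrum at frequency $\omega=vk$ obeys
$$aT|k|^{-2/3}\le S(k)\le CT|k|^{-2/3},\qquad 0<|k|\le1.\tag{1.2}$$
Hence $C_T$ saturates. Here and below, $a$ and $C$ are positive constants that may change from line to line. They are independent of $T$ and of the scale under study.

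Third, the running strength $\Gamma$ of weak periodic pinning at transverse scale $b$ grows as
$$\Gamma\sim\Delta_1b\qquad\text{at every temperature}.\tag{1.3}$$
For the density coupling we prove that $\Gamma$ exceeds a positive bound independent of the bare pinning amplitude, however small that amplitude is.

Section III shows that the mechanism does not depend on the reduction, by computing the ac mobility in the laboratory frame. Sections IV, V and VI derive Eqs. (1.1), (1.2) and (1.3). Two appendices contain the estimates. Dislocations are excluded throughout, as in the renormalization group (RG) of Ref. [1].

## II. DERIVATION OF REDUCED HYDRODYNAMICS

### A. Formulation

We take $d=2$ unless stated otherwise and label the layers by integers $y$. The nearest-neighbor difference is $\nabla$, and $\nabla^2$ has symbol $-\epsilon_q$, with $\epsilon_q=2-2\cos q$. The strain $\nabla\phi$ and the relative density fluctuation $\rho$ live on bonds. Their value on a layer means the average over the two adjacent bonds.

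With the friction coefficient set to one, the equations of motion are
$$(\partial_t+v\partial_x)\phi+(\lambda_1\nabla\phi+\lambda_2\rho)\,\partial_x\phi=D_\parallel\partial_x^2\phi+D_4\nabla^2\phi+D_5\nabla\rho+F(\phi,\mathbf r)+\eta+f,\tag{2.1}$$
$$(\partial_t+v_1\partial_x)\rho+v_2\partial_x\nabla\phi=D_1\partial_x^2\rho+D_2\nabla^2\rho+\nabla J(\mathbf r).\tag{2.2}$$
These are the smectic equations of Ref. [1] with three added terms, all allowed by the symmetry $y\to-y$, $\phi\to-\phi$:

- the KPZ coupling $\lambda_1$;
- the density dependence $\lambda_2$ of the convection speed;
- a quenched Gaussian white-noise current $J\not\equiv0$, through which impurities act on the density.

We take $v,v_1,D_\parallel,D_1,D_2,D_4>0$ and $v_1\ne v$. The thermal noise $\eta$ is white with strength $2T$, and $f$ is an external transverse force. The Gaussian force $F$ is independent of $J$, with
$$[F(\phi,\mathbf r)F(\phi',\mathbf r')]=v\,\Delta(\phi-\phi')\,\delta(x-x')\delta_{yy'},\qquad \Delta(\phi)=\Delta_0+\sum_{n\ge1}\Delta_n\cos n\phi.\tag{2.3}$$
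We keep finitely many harmonics and write $\Delta_p=\sum_{n\ge1}\Delta_n$. We take $\Delta_0>0$, since the motion always generates it [1,2]. The toy model has $\lambda_1=\lambda_2=D_5=0$.

### B. Power counting

Under the BMR rescaling $y\to by$, $x\to b^2x$ at fixed $\phi$, one has $\lambda_1\to\lambda_1/b$. This is why the KPZ term was dropped. The same rescaling, however, gives $\Delta_0\to b^{3-d}\Delta_0$ and $D_\parallel\to D_\parallel/b^2$. Therefore
$$\frac{\lambda_1^2\Delta_0}{D_4^2D_\parallel}\ \to\ b^{3-d}\,\frac{\lambda_1^2\Delta_0}{D_4^2D_\parallel}.\tag{2.4}$$
Static distortions have a regular limit as $D_\parallel\to0$ and do not feel this combination. Moving disturbances do, because in the toy model $D_\parallel$ alone spreads them along $x$. The static density scales like the static strain, so the same conclusion applies to $\lambda_2$.

### C. Mode elimination

Introduce the coordinates
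$$\tau=x/v,\qquad s=x-vt,\tag{2.5}$$
so that $\partial_t+v\partial_x=\partial_\tau$ and $\partial_x=\partial_s+v^{-1}\partial_\tau$. Quenched quantities depend on $(y,\tau)$ only, and the disorder becomes white noise in the "time" $\tau$.

Write $\phi=\bar\phi+\psi$, where a bar denotes the thermal average at $f=0$. Barred quantities are independent of $s$. At scales $y\sim b$ and $\tau\sim b^2$, the static strain and density are of order $b^{-1/2}$. Balancing their advection of $\psi$ against $\partial_\tau\psi$ gives $s\sim b^{3/2}$, which Sec. IV confirms.

With these scalings, and $\psi$ at most of order one, each of the following steps has a relative error of order $b^{-1/2}$ or less:

- replacing $\partial_x$ by $\partial_s$ in the diffusive and nonlinear terms;
- dropping the advection of $\psi$ by the time-dependent strain and density;
- keeping only the $\partial_s$ terms in the time-dependent part of Eq. (2.2), which gives $\rho-\bar\rho=-v_2\nabla\psi/(v_1-v)$.

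Freely propagating density fluctuations pass $\psi$ at the finite speed $v_1-v$, so at leading order they only shift $D_\parallel$. As usual, we absorb finite renormalizations into the coefficients.

Put $\beta=v_2/v_1$ and $X=(X_1,X_2)=(\nabla\bar\phi,\ \bar\rho+\beta\nabla\bar\phi)$. The reduced equations are
$$\partial_\tau\bar\phi=\nabla(MX)_1+\bar F,\qquad \partial_\tau X_2=\nabla^2(MX)_2+\nabla\tilde J,\tag{2.6}$$
$$\partial_\tau\psi+U\partial_s\psi=D_\parallel\partial_s^2\psi+D\nabla^2\psi+F(\bar\phi+\psi)-\bar F+\eta+f,\tag{2.7}$$
$$U(y,\tau)=\ell\cdot X,\qquad \ell=(\lambda_1-\beta\lambda_2,\ \lambda_2).\tag{2.8}$$
Here $\bar F=\langle F(\phi)\rangle$, and $\tilde J=vJ/v_1$ is white in $\tau$ with strength $\Delta_J>0$. The coefficients are
$$D=D_4-\frac{v_2D_5}{v_1-v},\qquad M=\begin{pmatrix}D_4-\beta D_5&D_5\\-\beta D_2'&D_2'\end{pmatrix},\qquad D_2'=\frac{vD_2}{v_1}.$$
We assume the stability conditions $D>0$ and $\operatorname{tr}M>0$. Since $\det M=D_4D_2'>0$, the eigenvalues of $M$ then have positive real parts. Except when comparing with the toy model we take $\ell\ne0$, which means $(\lambda_1,\lambda_2)\ne(0,0)$.

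The random force can be represented as
$$F(\phi)=\sqrt{\Delta_0}\,\zeta_0+\sum_{n\ge1}\sqrt{\Delta_n}\,(\zeta_n\cos n\phi+\tilde\zeta_n\sin n\phi),\tag{2.9}$$
where the $\zeta$'s are independent unit white noises in $(y,\tau)$. We use the Itô convention, which agrees with the Stratonovich one because $\Delta'(0)=0$.

## III. LINEARIZED THEORY AT FINITE VELOCITY

Before using the reduced equations, we exhibit the effect in a laboratory-frame model, in $d=2$ or $3$. In $d=3$ we add a lattice direction $z$ to $\nabla^2$. Set $\Delta_p=0$ and let the friction depend on a local variable $\xi$, as it does in drifting lattices [10]:
$$g(\xi)\,\partial_t\phi=\mathcal L\phi+F(\mathbf r)+\eta+f,\qquad \mathcal L=-v\partial_x+D_\parallel\partial_x^2+D\nabla^2.\tag{3.1}$$
We assume that $g$ and $g'$ are bounded, that $g\ge g_{\min}>0$, and that $g(0)=1$. Dividing by $g$ produces the nonlinearity of Eq. (2.1), with coefficient $-vg'(0)$.

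Two choices of $\xi$ can be treated together.

- $\xi$ is the strain $\nabla_y\phi$, and $T=0$. The static solution does not involve $g$, and linearizing about it replaces $\xi$ by its static value.
- $\xi$ is the frozen density, meaning the static solution of Eq. (2.2) with $v_2=0$ and $J$ directed along $y$. Equation (3.1) is then linear, and $T$ is arbitrary.

In both cases $\xi$ is Gaussian, with covariance
$$c(\mathbf r)=\int_{k,\mathbf q}\frac{\Delta_*\sin^2q_y\;e^{ikx+i\mathbf q\cdot\mathbf r_\perp}}{v'^2k^2+(D_\parallel'k^2+D'\epsilon_{\mathbf q})^2}.\tag{3.2}$$
For the strain, $(v',D_\parallel',D',\Delta_*)=(v,D_\parallel,D,v\Delta_0)$. For the density, $(v',D_\parallel',D')=(v_1,D_1,D_2)$ and $\Delta_*$ is the strength of $J$.

Apply a uniform force $f\propto e^{\nu t}$ with $\nu>0$. By the Feynman–Kac formula, the mean mobility is
$$\mu(\nu)=\nu\big[(\nu g-\mathcal L)^{-1}1\big]=\nu\int_0^\infty d\tau\;\mathsf E\big[e^{-\nu A_\tau}\big],\qquad A_\tau=\int_0^\tau g(\xi(Z_u))\,du.\tag{3.3}$$
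Here $Z$ is the diffusion generated by $\mathcal L$, and $\mathsf E$ always denotes an average over auxiliary paths.

Let $g_0=[g(\xi)]$ and $g_1=[g'(\xi)]$, and put $\delta A=A_\tau-g_0\tau$, which has mean zero. Appendix A shows that for large $\tau$
$$\mathsf E[\delta A^2]\simeq g_1^2\times\begin{cases}\frac83H_2\tau^{3/2},&d=2,\\ 2H_3\,\tau\ln\tau,&d=3,\end{cases}\qquad \mathsf E[|\delta A|^3]\le C\times\begin{cases}\tau^{9/4},&d=2,\\(\tau\ln\tau)^{3/2},&d=3.\end{cases}\tag{3.4}$$
The amplitudes are
$$H_2=\frac{\Delta_*}{2v'D'\sqrt{4\pi D_*}},\qquad H_3=\frac{\Delta_*}{16\pi v'D'D_*},\qquad D_*=D+\frac{vD'}{v'}.$$

Expand $e^{-\nu A_\tau}$ to second order in $\delta A$. The remainder is at most $\frac16\nu^3|\delta A|^3e^{-\nu g_{\min}\tau}$. Its contribution to Eq. (3.3) is $O(\nu^{3/4})$ in $d=2$ and $O(|\nu\ln\nu|^{3/2})$ in $d=3$. Integrating the second-order term gives, as $\nu\to0^+$,
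$$\mu(\nu)-\frac1{g_0}\simeq\begin{cases}\sqrt\pi\,g_1^2H_2\,g_0^{-5/2}\,\nu^{1/2},&d=2,\\[2pt] g_1^2H_3\,g_0^{-2}\,\nu\ln(1/\nu),&d=3.\end{cases}\tag{3.5}$$
The dc mobility is finite, in agreement with Ref. [1]. The response is nevertheless not analytic in frequency whenever $g_1\neq0$, at any $v>0$.

## IV. EXACT RESPONSE FUNCTION

### A. Solvable cases

We return to Eqs. (2.6)–(2.8). The flow $U$ is exactly Gaussian in three cases:

- **(A)** $\Delta_p=0$, with any $T$ and any couplings. This is the BMR fixed line.
- **(B)** $\lambda_1=v_2=0$, with any $T$ and any $\Delta(\phi)$.
- **(C)** $T=0$ and $\psi=0$, with any couplings and any $\Delta(\phi)$.

In case (A), Eq. (2.6) is linear. In case (B), $U=\lambda_2X_2$, and $X_2$ obeys a closed linear equation.

In case (C), consider the martingales $\int F(\bar\phi)\,d\tau$ and $\int F'(\bar\phi)\,d\tau$ on each layer. By Eq. (2.9), their quadratic variations are $\Delta(0)\tau$ and $-\Delta''(0)\tau$, and all cross variations vanish. Lévy's theorem [12] says that such continuous martingales are independent Brownian motions. Thus $\bar F=F(\bar\phi)$ is white noise, and $F'(\bar\phi)$ is a second white noise independent of $U$.

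In each case $U$ therefore has the law obtained from Eq. (2.6) with noise matrix $\Lambda=\operatorname{diag}(\bar\Delta,\Delta_J)$. We take $\bar\Delta=\Delta(0)$ in case (C) and $\bar\Delta=\Delta_0$ otherwise; in case (B) the law of $U$ does not depend on $\bar\Delta$.

Let $\Sigma$ solve $M\Sigma+\Sigma M^{\mathsf T}=\Lambda$. In the steady state,
$$c_U(y,\tau)\equiv[U(y,\tau)U(0,0)]=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iqy}\cos^2\tfrac q2\;h(\epsilon_q|\tau|),\qquad h(z)=\ell^{\mathsf T}e^{-Mz}\Sigma\,\ell.\tag{4.1}$$
Since $|h(z)|\le Ce^{-az}$, we have
$$|c_U(y,\tau)|\le C(1+|\tau|)^{-1/2}.\tag{4.2}$$
In cases (A) and (C) the static roughness across the layers is exactly $\Sigma_{11}|y|$, which has the exponent found in Ref. [1].

### B. Elimination of the pinning force

Let $Y$ be a random walk on the layers that jumps to each neighbor at rate $D$, with transition probability $P_\tau(y)$. At fixed $U$, the propagator of the linear part of Eq. (2.7) for the mode $e^{iks}$ is
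$$G_k(y,\tau;y',\tau')=e^{-D_\parallel k^2(\tau-\tau')}\,\mathsf E\Big\{\delta_{Y_\tau,y}\exp\Big(-ik\int_{\tau'}^\tau U(Y_u,u)\,du\Big)\Big\},\qquad Y_{\tau'}=y'.\tag{4.3}$$
In real space $G$ is nonnegative, and its integral over $s$ is $P_{\tau-\tau'}(y-y')$.

The mean response to $f$ equals $[G]$ in all three cases. In case (A) this is immediate. In case (B), adding Eqs. (2.6) and (2.7) gives
$$\partial_\tau\phi+U\partial_s\phi=D_\parallel\partial_s^2\phi+D\nabla^2\phi+D_5\nabla X_2+F(\phi)+\eta+f.\tag{4.4}$$
We condition on the whole history of $X_2$, which is independent of $\eta$ and the $\zeta$'s. The contribution of $F$ is then an Itô integral with mean zero.

In case (C), the linearized equation contains the extra term $F'(\bar\phi)\psi$. At fixed $U$ this is again an Itô term with mean zero, by the independence shown above.

Averaging Eq. (4.3) over the Gaussian field $U$ gives the mean response function
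$$R(k,q,\tau)=e^{-D_\parallel k^2\tau}\,\mathsf E\,e^{-iqY_\tau-k^2V_\tau/2},\qquad V_\tau=\int_0^\tau\!\!\int_0^\tau c_U(Y_u-Y_{u'},u-u')\,du\,du'.\tag{4.5}$$

### C. Scaling behavior

The variance of the response along $s$ is $\sigma_\parallel^2=2D_\parallel\tau+\mathsf EV_\tau$. Using $\mathsf Ee^{iqY_u}=e^{-D\epsilon_qu}$ in Eq. (4.1), we find $\mathsf E\,c_U(Y_u,u)\simeq Hu^{-1/2}$, where
$$H=\int_{-\infty}^\infty\frac{dp}{2\pi}\,h(p^2)e^{-Dp^2}=\frac{\ell^{\mathsf T}(M+D)^{-1/2}\Sigma\,\ell}{2\sqrt\pi}.\tag{4.6}$$
Integrating twice gives Eq. (1.1).

To see that $H>0$, substitute $z=p^2$. The weight $z^{-1/2}e^{-Dz}$ is a positive mixture of decaying exponentials, and the nonzero covariance function $h$ has a positive Laplace transform.

For the KPZ coupling alone ($\lambda_2=D_5=0$), we have $h(z)=\lambda_1^2\bar\Delta e^{-Dz}/2D$. The argument then also applies in $d=3$, with $\cos^2(q/2)$ replaced by $\sin^2q_y/\epsilon_{\mathbf q}$. The results are
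$$\sigma_\parallel^2\simeq\frac{2\lambda_1^2\bar\Delta}{3\sqrt{2\pi}}\Big(\frac\tau D\Big)^{3/2}\quad(d=2),\qquad \sigma_\parallel^2\simeq\frac{\lambda_1^2\bar\Delta}{16\pi D^2}\,\tau\ln\tau\quad(d=3).\tag{4.7}$$

In $d=2$ the whole response function has a scaling limit. Define $\mathcal C(y,u)=\int\frac{dp}{2\pi}e^{ipy}h(p^2|u|)$. For $u\ne0$, Eq. (4.1) shows that $\tau^{1/2}c_U(\tau^{1/2}y,\tau u)\to\mathcal C(y,u)$ uniformly in $y$. By Eq. (4.2), this quantity is bounded by the integrable function $C|u|^{-1/2}$.

By Donsker's theorem [12], $\tau^{-1/2}Y_{\tau u}$ converges to a Brownian motion $B_u$ of variance $2Du$. Dominated convergence in Eq. (4.5) then gives
$$\lim_{\tau\to\infty}R(\kappa\tau^{-3/4},p\tau^{-1/2},\tau)=\mathsf E\exp\Big(-ipB_1-\frac{\kappa^2}2\int_0^1\!\!\int_0^1\mathcal C(B_u-B_{u'},u-u')\,du\,du'\Big).\tag{4.8}$$
The longitudinal dynamical exponent is thus $4/3$ instead of $2$, and $D_\parallel$ drops out of the limit.

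## V. THERMAL CORRELATIONS IN TWO DIMENSIONS

Let $\psi^0=\int G\eta$ be the displacement produced by the thermal noise in the flow $U$. In case (A) this is all of $\psi$. At fixed $U$ it is Gaussian, with a variance $\sigma^2(y,\tau)$ that is independent of $s$.

At a fixed laboratory position, $s$ varies as $-vt$. The spectrum of $\psi^0$ in $s$ is therefore its local noise spectrum, with $|\omega|=v|k|$. Squaring Eq. (4.3) introduces two independent walks $Y$ and $Y'$, both started at the origin. Stationarity of $U$ gives
$$S(k)=2T\int_0^\infty d\tau\,e^{-2D_\parallel k^2\tau}\,\Pi_k(\tau),\qquad \Pi_k(\tau)=\mathsf E\big\{\delta_{Y_\tau,Y'_\tau}\,e^{-k^2\tilde V_\tau/2}\big\}.\tag{5.1}$$
Here $\tilde V_\tau$ is the disorder variance, at fixed paths, of $\int_0^\tau\{U(Y_u,u)-U(Y'_u,u)\}\,du$.

Equation (4.2) implies $\tilde V_\tau\le C\tau^{3/2}$ for every pair of paths. Hence
$$\Pi_k(\tau)\ge P_{2\tau}(0)\,e^{-Ck^2\tau^{3/2}}.\tag{5.2}$$
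An upper bound needs more than scaling, because walks that stay close together feel nearly the same flow. Appendix B shows that such pairs are sufficiently rare:
$$\Pi_k(\tau)\le C(1+\tau)^{-1/2}\,e^{-a|k|^{4/3}\tau},\qquad 0<|k|\le1.\tag{5.3}$$
Integrating Eq. (5.3) gives the upper bound in Eq. (1.2). Integrating Eq. (5.2) over $\tau\le|k|^{-4/3}$, with $P_{2\tau}(0)\ge a(1+\tau)^{-1/2}$, gives the lower bound.

For $|k|>1$, the inequality $\Pi_k\le1$ gives $S(k)\le T/(D_\parallel k^2)$. The mean thermal variance is therefore finite:
$$W\equiv[\sigma^2]=\int\frac{dk}{2\pi}\,S(k)\le CT.\tag{5.4}$$
The equal-position correlator $C_T(t)=2\int\frac{dk}{2\pi}(1-\cos kvt)S(k)$ tends to $2W$. By Jensen's inequality, the Debye–Waller factor is nonzero at every temperature:
$$[e^{-\sigma^2}]\ge Q\equiv e^{-W}>0.\tag{5.5}$$
This bound also holds if the noise is switched on at a finite $\tau$, since that only reduces $\sigma^2$.

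For comparison, set $U=0$ in Eq. (5.1). Then $S(k)\simeq\pi\overline T/|k|$, with $\overline T=T/(2\pi\sqrt{DD_\parallel})$, and $C_T\simeq2\overline T\ln t$. The reduced equations thus reproduce the logarithm of Ref. [1] when the new couplings are absent.

## VI. PERIODIC PINNING AT FINITE TEMPERATURE

### A. Running coupling

We measure the strength of pinning by comparing two displaced copies of the system in the same disorder, an idea used for pinned manifolds in Ref. [11].

At $\tau=0$, set $\psi=0$ and draw $X$ from the stationary distribution of case (A). This fixes $\bar\phi$ up to a constant $w$, and we call the resulting solution $\phi^w$. Without periodic pinning, a shift of the incoming smectic is transmitted unchanged. We therefore define
$$\Gamma(\tau)=\tfrac14\big[\big(\bar\phi^{\pi}(0,\tau)-\bar\phi^{0}(0,\tau)-\pi\big)^2\big].\tag{6.1}$$
This is a dimensionless pinning strength at the transverse scale $b\sim\tau^{1/2}$.

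Let $m_n^w(y,\tau)=\langle e^{in\phi^w}\rangle$, and let $K_\tau(y)$ have Fourier transform $(e^{-M\epsilon_q\tau})_{11}$. We solve Eq. (2.6) for the difference of the two copies, in which the drag and $\tilde J$ cancel. Equation (2.9) and the Itô isometry then give the identity
$$\Gamma(\tau)=\frac14\sum_{n\ge1}\Delta_n\int_0^\tau du\sum_yK_{\tau-u}(y)^2\,\big[|m_n^\pi(y,u)-m_n^0(y,u)|^2\big].\tag{6.2}$$
We will also need
$$I(\tau)\equiv\int_0^\tau du\sum_yK_u(y)^2\simeq I_0\sqrt\tau,\qquad I_0=\int_{-\infty}^\infty\frac{dp}{\pi}\,\big\{(e^{-Mp^2})_{11}\big\}^2>0.\tag{6.3}$$

### B. Stability of the fixed line

Keep one harmonic and allow arbitrary couplings. To first order in $\Delta_1$, we may evaluate $m_1^w$ in case (A). There $m_1^\pi=-m_1^0$ and $|m_1^0|=e^{-\sigma^2/2}$, so
$$\Gamma^{(1)}(\tau)=\Delta_1\int_0^\tau du\sum_yK_{\tau-u}(y)^2\,\big[e^{-\sigma^2(y,u)}\big].\tag{6.4}$$

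In the toy model $\sigma^2\simeq\frac12\overline T\ln u$. Equation (6.4) then gives $\Gamma^{(1)}\propto b^{1-\overline T}$ for $\overline T<2$, and $\Gamma^{(1)}\to0$ for all $\overline T>1$. These are the BMR eigenvalue and the BMR stable line.

For $\ell\ne0$, Eq. (5.5) gives instead
$$Q\,\Delta_1I(\tau)\le\Gamma^{(1)}(\tau)\le\Delta_1I(\tau).\tag{6.5}$$
Since $I(\tau)\propto b$, this is Eq. (1.3). The eigenvalue of $\Delta_1$ is exactly one at every temperature, and no part of the fixed line is stable.

### C. Beyond perturbation theory

In case (B) we can control all orders in the pinning force. Here $K=P$. Using $G$ to integrate Eq. (4.4), we write
$$\phi^w=w+\Phi+\psi^0+\chi^w.\tag{6.6}$$
The term $\Phi(y,\tau)$ collects the initial profile, the drag and $D_5\nabla X_2$. It is independent of $w$, $s$ and $\eta$. The term $\chi^w$ is $G$ applied to the periodic part of $F(\phi^w)$. Since $F$ is bounded and Lipschitz in $\phi$ as a noise coefficient, Picard iteration at fixed $X_2$ gives a unique solution.

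Because $G\ge0$ and $\int ds\,G=P$, the Itô isometry at fixed $X_2$ gives
$$\big[\langle(\chi^w)^2\rangle\big]=\sum_{n\ge1}\Delta_n\int_0^\tau du\sum_{y'}\Big[\Big\langle\Big|\int ds'\,G\,e^{in\phi^w(s',y',u)}\Big|^2\Big\rangle\Big]\le\Delta_pI(\tau).\tag{6.7}$$
Using $|e^{i\chi}-1|\le|\chi|$ in Eq. (6.6), we find
$$m_1^w=e^{i(w+\Phi)}\big(e^{-\sigma^2/2}+r^w\big),\qquad |r^w|\le\langle|\chi^w|\rangle.$$
It follows that $|m_1^\pi-m_1^0|=|2e^{-\sigma^2/2}+r^\pi+r^0|$. The triangle inequality, with Eqs. (5.5) and (6.7), gives
$$\big[|m_1^\pi-m_1^0|^2\big]^{1/2}\ge2\sqrt Q-2\sqrt{\Delta_pI(\tau)}$$
for all $y$ and all $u\le\tau$.

We insert this in Eq. (6.2) and drop the other harmonics, whose contributions are nonnegative:
$$\Gamma(\tau)\ge\Delta_1I(\tau)\Big(\sqrt Q-\sqrt{\Delta_pI(\tau)}\Big)^2\qquad\text{whenever }\Delta_pI(\tau)\le Q.\tag{6.8}$$
Define $\tau_c$ by $\Delta_pI(\tau_c)=Q/4$. Then
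$$\Gamma(\tau_c)\ge\frac{\Delta_1}{\Delta_p}\,\frac{Q^2}{16},\qquad \tau_c\simeq\frac{\pi DQ^2}{8\Delta_p^2}\quad(\Delta_p\to0).\tag{6.9}$$
The factor $Q$ does not depend on the pinning, so the lower bound is unchanged when all the $\Delta_n$ with $n\ge1$ are scaled toward zero together. At any temperature, arbitrarily weak pinning thus produces a finite effect. The distance required, $v\tau_c\propto\Delta_p^{-2}$, scales as the zero-temperature Larkin length does.

## VII. DISCUSSION

### A. Relation to previous work

The finite-temperature RG for the transverse displacement was developed by BMR [1] and by Le Doussal and Giamarchi [2], in both cases without the couplings studied here. Reference [2] and Scheidl and Vinokur [3] also derived KPZ terms for the full lattice. To our knowledge, the growth of the combination (2.4) in the smectic and its consequences for pinning have not been noted before.

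Haga [4] treated $x$ as a time in the zero-temperature problem and used the vanishing correlation between $F$ and $F'$. Case (C) builds on that observation. Chen, Lee, Maitra and Toner [9] found distinct scalings for the quenched and annealed fluctuations of disordered flocks, where the anomalous coefficient is a transverse viscosity.

Several of our tools come from passive-scalar theory. Spreading as $t^{3/4}$ in a frozen layered flow goes back to Ref. [5]. Avellaneda and Majda [6] analyzed time-dependent Gaussian shear by path integrals, and the passage from Eq. (4.3) to Eq. (4.8) follows their method. What we add there is that the smectic generates such a flow itself, and that arbitrarily strong pinning can be eliminated exactly.

The rate $|k|^{4/3}$ in Eq. (5.3) is the value at $\alpha=-1/2$ of the enhanced-dissipation rate $|k|^{2/(\alpha+2)}$ known for steady shears of regularity $\alpha$ [7]. We need a fluctuating flow on an infinite lattice, so Appendix B gives a direct proof. An imposed uniform shear is known to suppress two-dimensional Goldstone fluctuations [8]. In our problem the mean shear is zero and the impurities supply the flow.

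### B. Experiments

Equating the two terms of $\sigma_\parallel^2$ gives the crossover time $\tau_*=(3D_\parallel/4H)^2$. Beyond it, a transverse pulse applied upstream should arrive at distance $x$ with a disorder-averaged temporal spread proportional to $x^{3/4}$. A periodic signal should be attenuated over a length proportional to $\omega^{-4/3}$.

For weak periodic pinning, the $\omega^{-2/3}$ local noise spectrum should appear on scales between $\tau_*$ and $\tau_c$. All of these predictions require the scales involved to lie below the spacing of transverse dislocations.

### C. Open questions

We have shown that the two-dimensional fixed line is unstable, but we have not determined where the flow ends. Equation (4.8) fixes the mean response there in cases (B) and (C). Beyond $\tau_c$, the heating mechanism of Ref. [1] may restore unbounded thermal roughness, and our bounds do not exclude this.

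For $\lambda_1\ne0$ at $T>0$, the instability is established only to first order in $\Delta_1$. An extension of Eq. (6.8) to that case remains open, as does a rigorous justification of the reduction in Sec. II C.

## APPENDIX A

Here we derive Eq. (3.4). The Green's function of $v'\partial_x-D_\parallel'\partial_x^2+D'\epsilon_{\mathbf q}$ is positive and at most $e^{-\kappa|x|}/v'$, where
$$\kappa=\frac{\sqrt{v'^2+4D_\parallel'D'\epsilon_{\mathbf q}}-v'}{2D_\parallel'}\ge a\epsilon_{\mathbf q}.$$
Its autocorrelation in $x$ is therefore at most $2e^{-\kappa|x|/2}/(\kappa v'^2)$. Since $\sin^2q_y\le\epsilon_{\mathbf q}$, integration over $\mathbf q$ in Eq. (3.2) gives $|c(\mathbf r)|\le C(1+|x|)^{-(d-1)/2}$.

The $x$ component of $Z_u$ has magnitude at least $vu/2$, except with exponentially small probability. Hence, for each fixed $m\geq1$,
$$\big(\mathsf E|c(Z_u)|^m\big)^{1/m}\le C(1+u)^{-(d-1)/2}.\tag{A1}$$

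To compute $\mathsf E\,c(Z_u)$, replace the plane wave in Eq. (3.2) by $\exp\{-(ivk+D_\parallel k^2+D\epsilon_{\mathbf q})u\}$. Then rescale $\mathbf q=\mathbf p/\sqrt u$ and $k=k'/u$. The rescaled integrand is dominated by $Cp^2e^{-ap^2}/(k'^2+p^4)$, which is integrable. Taking the limit and integrating over $k'$ gives
$$u^{(d-1)/2}\,\mathsf E\,c(Z_u)\to\frac{\Delta_*}{2v'D'}\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\frac{p_y^2}{p^2}\,e^{-D_*p^2}=H_d.\tag{A2}$$

The Hermite expansion of $g$ shows that the covariance of $g(\xi)$ is $g_1^2c+O(c^2)$. Thus
$$\mathsf E[\delta A^2]=2\int_0^\tau du\,(\tau-u)\big\{g_1^2\,\mathsf E\,c(Z_u)+O(\mathsf E\,c(Z_u)^2)\big\}.$$
By Eq. (A1), the second term contributes $O(\tau\ln\tau)$ in $d=2$ and $O(\tau)$ in $d=3$. Equation (A2) then gives the first half of Eq. (3.4).

For the third moment we use Pisier's inequality [13]. It states that a Lipschitz function $\mathcal F$ of independent standard Gaussian variables satisfies $[|\mathcal F-[\mathcal F]|^3]\le C[|\operatorname{grad}\mathcal F|^3]$, with $C$ independent of their number. For a fixed path,
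$$|\operatorname{grad}A_\tau|^2\le\sup|g'|^2\int_0^\tau\!\!\int_0^\tau|c(Z_u-Z_{u'})|\,du\,du'.$$
Minkowski's inequality and Eq. (A1) with $m=3/2$ give the second half of Eq. (3.4).

## APPENDIX B

Here we prove Eq. (5.3). We first bound $\tilde V_\tau$ from below by a variational expression, and then choose a test function adapted to the two walks.

From Eq. (2.6), the spectral density of $U$ in $(y,\tau)$ is
$$\mathcal S(q,\Omega)=\sin^2q\;\big|\Lambda^{1/2}(\epsilon_qM^{\mathsf T}-i\Omega)^{-1}\ell\big|^2\ge\frac{a\sin^2q}{\Omega^2+\epsilon_q^2}.\tag{B1}$$
The inequality uses $\Lambda>0$, $\ell\ne0$ and $\|\epsilon_qM^{\mathsf T}-i\Omega\|\le\|M\|\epsilon_q+|\Omega|$.

Fix the walks, and set $m(y,u)=\delta_{y,Y_u}-\delta_{y,Y'_u}$ for $0\le u\le\tau$, and zero otherwise. Then $\tilde V_\tau=\int_{q,\Omega}\mathcal S\,|\hat m|^2$.

For a compactly supported test function $\theta(y,u)$, smooth in $u$, let $\partial\theta(y)=\frac12\{\theta(y+1)-\theta(y-1)\}$. This difference has symbol $i\sin q$. The Cauchy–Schwarz inequality and Eq. (B1) give
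$$\tilde V_\tau\ge\frac a{\|\theta\|^2}\Big(\int du\sum_ym\,\partial\theta\Big)^2,\qquad \|\theta\|^2=\int du\sum_y\big\{(\partial_u\theta)^2+(\nabla^2\theta)^2\big\}.\tag{B2}$$
This holds path by path, so $\theta$ may depend on the walks.

Let $L=\lceil|k|^{-2/3}\rceil$, so that $k^2L^3\ge1$ and $L\le2|k|^{-2/3}$. Consider the $n=\lfloor\tau/2L^2\rfloor$ blocks $jL^2\le u<(j+1)L^2$, all of which end by time $\tau/2$.

At the start of block $j$, call the walk with the larger coordinate the leader, choosing $Y$ in a tie. Let $y_j$ be its position. Call the block *good* if both of the following hold:

- the other walk stays at or below $y_j+L$ throughout the block;
- the leader stays between $y_j+4L$ and $y_j+6L$ throughout the second half of the block.

Given the past, a block is good with probability at least some $\pi_0>0$, uniformly in $L$ and in the initial separation. Indeed, the first condition is least likely when the separation is zero. The probability is then positive for each $L$, and by Donsker's theorem it has a positive limit as $L\to\infty$.

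Choose a smooth function $\alpha$, supported in $(\frac12,1)$, with $\int\alpha=1$. Choose a smooth function $\vartheta$, supported in $2\le z\le8$, with $\vartheta(z)=z$ for $3\le z\le7$. For each good block put
$$\theta_j(y,u)=\pm L\,\alpha(u/L^2-j)\,\vartheta\big((y-y_j)/L\big),$$
taking the upper sign when $Y$ leads.

Along the leader $\partial\theta_j=\pm\alpha$, and along the other walk $\partial\theta_j=0$. Therefore $\int du\sum_ym\,\partial\theta_j=L^2$. Both $\partial_u\theta_j$ and $\nabla^2\theta_j$ are $O(1/L)$ on a set of size $O(L^3)$, so $\|\theta_j\|^2\le CL$.

Let $N$ be the number of good blocks. The $\theta_j$ have disjoint supports, so inserting their sum into Eq. (B2) gives
$$k^2\tilde V_\tau\ge ak^2NL^3\ge aN.\tag{B3}$$
Conditioning on the blocks one at a time,
$$\mathsf E\,e^{-aN/2}\le\big\{1-\pi_0(1-e^{-a/2})\big\}^n.\tag{B4}$$

Finally, $N$ is determined by the walks up to time $\tau/2$. Given that history, the probability that $Y_\tau=Y'_\tau$ is at most $\max_yP_\tau(y)\le C(1+\tau)^{-1/2}$. Combining this with Eqs. (B3) and (B4), and using $n\ge\frac18|k|^{4/3}\tau-1$, proves Eq. (5.3).

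## REFERENCES

[1] L. Balents, M. C. Marchetti and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998); arXiv:cond-mat/9707302.

[2] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[3] S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998).

[4] T. Haga, arXiv:1804.11059.

[5] H. Kesten and F. Spitzer, Z. Wahrsch. verw. Gebiete **50**, 5 (1979); G. Matheron and G. de Marsily, Water Resour. Res. **16**, 901 (1980).

[6] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **131**, 381 (1990).

[7] M. Colombo, M. Coti Zelati and K. Widmayer, arXiv:2009.12268; L. Galeati and M. Gubinelli, arXiv:2107.12115. For shears of negative regularity see M. Romito and L. Roveri, arXiv:2510.27331. For a pathwise approach see V. Gardner, K. L. Liss and J. C. Mattingly, arXiv:2410.05657.

[8] H. Nakano, Y. Minami and S. Sasa, Phys. Rev. Lett. **126**, 160604 (2021).

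[9] L. Chen, C. F. Lee, A. Maitra and J. Toner, arXiv:2203.01892.

[10] R. Lahiri and S. Ramaswamy, Phys. Rev. Lett. **79**, 1150 (1997); R. A. Simha and S. Ramaswamy, Phys. Rev. Lett. **83**, 3285 (1999).

[11] P. Le Doussal and K. J. Wiese, Europhys. Lett. **77**, 66001 (2007).

[12] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).

[13] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), p. 167.
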